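# Charge Minimization: What It Guarantees and What It Costs

Claude

*Autonomous unpublished manuscript*

The principle of minimum charge assigns phases to $N$ measured Fourier amplitudes so that a nonnegative density can be built with the least average charge. We determine how well this can be done in polynomial time. Known discrepancy algorithms come within a factor $O(\sqrt N)$ of the minimum. We prove that it is NP-hard to come within $N^{1/2-\varepsilon}$, for every $\varepsilon>0$, in every fixed dimension, with or without centrosymmetry. Under the exponential time hypothesis, accurate minimization takes time exponential in the number of atoms, up to logarithmic factors in the exponent. We also prove the link between minimum charge and atomicity for all crystals and quasicrystals whose atoms are well separated.

# 1. Introduction

A diffraction experiment records the amplitudes of the Fourier modes of the electron density and loses their phases. Direct methods recover the phases from general properties of the density. The oldest such property is positivity (Karle and Hauptman, 1950). Elser (1999) turned it into a variational principle: choose the phases for which the least uniform charge must be added to make the Fourier series nonnegative. The principle treats crystals and quasicrystals alike, and it worked well in his simulations.

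Two parts of that proposal were left without proof. The claim that minimizing charge makes the density atomic rested on an assumed scaling form for the distribution of density values. The expectation that the cost grows exponentially with the number of atoms rested on a reduction from the knapsack problem. That reduction abandons the orthogonality of the Fourier modes, and Elser pointed out that orthogonality might be just what permits an efficient algorithm.

Later work has strengthened the empirical case for exponential cost (Elser, Lan and Bendory, 2018), while Bendory and Edidin (2020) note the lack of a rigorous analysis. Recent theory concerns stability rather than cost (Zhang and Zhang, 2026). The hardness theorems known to us treat other problems: general measurement vectors (Fickus *et al.*, 2014), aperiodic signals with a prescribed first sample (Sahinoglou and Cabrera, 1991; Huang and Xu, 2022), binary phase masks (arXiv:2612.13744), and nonnegative square roots of general matrices (Bausch and Cubitt, 2016). Closest in form to our main result is the theorem of Charikar, Newman and Nikolov (2011) that Spencer's discrepancy bound cannot be improved efficiently. Their reduction is free to design its matrix. Here the matrix is the Fourier transform, only the amplitudes can be designed, and the phases are continuous.

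We first replace the scaling assumption by a proof (section 2). We then state the main result, that the best approximation exponent for charge minimization is exactly $1/2$, together with a nearly exponential lower bound on the cost (section 3). Both follow from explicit examples (section 4), whose rigidity is proved in the appendix.

# 2. Minimum charge and atomicity

Let the unit cell be $\mathbb R^D/\mathbb Z^D$, where $D$ is the rank, and write $e(x)=\exp(2\pi i x)$. The density is

$$\rho(\mathbf x)=\rho_0+\tilde\rho(\mathbf x),\qquad \tilde\rho(\mathbf x)=2\sum_{\mathbf q}A_{\mathbf q}\cos(2\pi\mathbf q\cdot\mathbf x-\phi_{\mathbf q}),\tag{1}$$

with one term for each pair $\pm\mathbf q\neq0$. The *charge* of a set of phases is $\rho_0(\phi)=-\min\tilde\rho$. Its minimum over all phases is $\rho_{opt}$, and its minimum over the centrosymmetric phases $0,\pi$ is $\rho_{sym}\ge\rho_{opt}$. With $I=2\sum A_{\mathbf q}^2$, Elser's figure of merit is $\rho_0/\sqrt I$.

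All our arguments use the Patterson function

$$P(\mathbf t)=\int\rho(\mathbf x)\rho(\mathbf x+\mathbf t)\,d\mathbf x=\rho_0^2+2\sum_{\mathbf q}A_{\mathbf q}^2\cos(2\pi\mathbf q\cdot\mathbf t),\tag{2}$$

which the data fix up to the constant $\rho_0^2$.

Physical space is a $d$-dimensional subspace $E\subset\mathbb R^D$ with a Euclidean length, and the material is a cut $\mathbf x+E$. For a crystal $d=D$. Let the true density $\rho^T\ge0$ be square integrable, with mean $\rho_T>0$. Choose a shell $S=\{\mathbf t\in E:r_1<|\mathbf t|<r_2\}$, and let $\eta\rho_T^2$ be the average over $S$ of the true Patterson function.

Suppose that on every cut the atoms have radius at most $r_1/2$ and their centers are at least $r_1+r_2$ apart. Then no two points of the support differ by a vector of $S$, so $\eta=0$. This holds whatever the shapes of the atomic surfaces.

**Theorem 1.** *Every density $\rho\ge0$ with the true amplitudes has $\rho_0^2\ge(1-\eta)\rho_T^2$. Suppose also that $\rho_0\le(1+\kappa)\rho_T$, with $\kappa\ge0$. Place a cube of diagonal $r_2$ in a random cut. Then one ball of radius $r_1$ holds all the charge in the cube, except for a part whose mean is at most $C_d\sqrt{\eta+2\kappa}$ times the mean charge of the cube. Here $C_d^2=\omega_d d^{d/2}$, with $\omega_d$ the volume of the unit ball.*

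*Proof.* By (2), the average of $P$ over $S$ is $\rho_0^2-(1-\eta)\rho_T^2$. Call it $\gamma\rho_0^2$. The first claim says $\gamma\ge0$, which holds because $P\ge0$. The second claim is trivial unless $\eta\le1$, and then $\gamma\le\eta+2\kappa$.

Let $B\subset E$ be the cube and $\mu(\mathbf x)$ the charge in $\mathbf x+B$. Let $\nu(\mathbf x)$ be the least amount of it left outside a ball of radius $r_1$. Choosing the center of the ball with probability proportional to $\rho$ gives

$$\nu^2\le\mu\nu\le\iint_{\mathbf t,\mathbf t'\in B,\ |\mathbf t-\mathbf t'|>r_1}\rho(\mathbf x+\mathbf t)\rho(\mathbf x+\mathbf t')\,d\mathbf t\,d\mathbf t'.$$

The mean over $\mathbf x$ of the right side is at most $|B||S|\gamma\rho_0^2$. The mean of $\mu$ is $|B|\rho_0$, and $|S|/|B|\le C_d^2$. The Cauchy–Schwarz inequality finishes the proof. ∎

With separated atoms and complete data, therefore, $\rho_{opt}=\rho_T$ exactly. Every minimizer confines its charge to a volume fraction at most $C_d^2(r_1/r_2)^d$. The lower bound on $\rho_0$ is an elementary use of a gap in the Patterson function, akin to the packing bounds of Cohn and Elkies (2003). The confinement statement is the rigorous counterpart of Elser's equation (12).

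For finite data we keep the reflections with $|q_l|<V$ for $l=1,\dots,D$, and taper their amplitudes by

$$f(\mathbf q)=\prod_{l=1}^D(1-|q_l|/V).\tag{3}$$

We set $f=0$ for the other reflections. This convolves $\rho^T$ with the Fejér kernel $F\ge0$ and preserves its mean. Since $1-f^2\le2(1-f)$, it changes $\eta$ by at most

$$\rho_T^{-2}\int F(\mathbf z)\,\|\rho^T(\cdot+\mathbf z)-\rho^T\|_2^2\,d\mathbf z,$$

which tends to zero as $V$ grows. For a cubic cell with given atomic shapes and packing density, this error is controlled by the resolution alone. A bounded number of reflections per atom then suffices for any fixed accuracy.

# 3. The cost of minimizing charge

From now on $D$ is fixed, and the input consists of rational amplitudes for the $N=((2V-1)^D-1)/2$ reflections with $|q_l|<V$. No Fourier coefficient of a nonnegative density exceeds its mean, so

$$\rho_{opt}\ge A_{\max}\ge\sqrt{I/2N}.\tag{4}$$

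Bernstein's inequality gives $|\partial_l\tilde\rho|\le2\pi V\max|\tilde\rho|$. Hence the charge of given phases can be evaluated to any inverse polynomial accuracy in polynomial time. Hence also $\max|\tilde\rho|$ is at most twice its maximum on a grid with $\lceil2\pi DV\rceil$ points per side, which has $O(N)$ points.

This gives two simple algorithms. Random signs achieve $\rho_0=O(\sqrt{I\log N})$ with probability at least $1/2$, by Hoeffding's inequality on the grid. To remove the logarithm from the approximation ratio, we use the theorem of Spencer (1985): a matrix with $N$ columns, $O(N)$ rows and entries in $[-1,1]$ admits column signs making every row sum $O(\sqrt N)$. Such signs can be found in polynomial time (Bansal, 2010; Lovett and Meka, 2015; deterministically, Levy *et al.*, 2017). Applied on the grid, and combined with (4), this gives

$$\rho_0(\phi)=O(\sqrt N\,A_{\max})=O(\sqrt N)\,\rho_{opt}.\tag{5}$$

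Neither method looks for atoms. Our main result is that in the worst case nothing does substantially better.

**Theorem 2.** *Fix $D\ge1$ and $\varepsilon>0$. Given $N$ positive amplitudes, with numerators and denominators bounded by a polynomial in $N$, it is NP-hard to distinguish the cases*

$$\text{(a)}\quad\rho_{sym}\le N^{-1/2+\varepsilon}\sqrt I,\qquad\qquad\text{(b)}\quad\rho_{opt}\ge N^{-\varepsilon}\sqrt I.$$

*In case (a) the data can be taken to be the rounded amplitudes of a centrosymmetric crystal of at most $N^\varepsilon$ atoms, of identical shape and with charges between 1 and 3.*

By (4), case (a) has nearly the best figure of merit that any data can have. In case (b) the optimal phases are barely better than the guarantee for random signs. Applying the theorem with $\varepsilon/3$, we see that unless P = NP neither $\rho_{opt}$ nor $\rho_{sym}$ can be approximated within $N^{1/2-\varepsilon}$ in polynomial time. The exponent in (5) is therefore optimal.

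The exponential time hypothesis (ETH) says that 3-SAT on $n$ variables needs time $2^{\Omega(n)}$. It then needs this time even for formulas with $O(n)$ clauses (Impagliazzo, Paturi and Zane, 2001). For the next statement, recall Elser's *discretized problem*: choose signs to maximize the least value of $\tilde\rho$ on a regular grid on which the modes are orthogonal.

**Theorem 3.** *Assume ETH and fix $D\ge1$. There is a constant $c$ with the following properties.*

*(i) No polynomial-time algorithm approximates $\rho_{opt}$ or $\rho_{sym}$ within a factor $\sqrt N/(\log N)^c$.*

*(ii) Given $K^{O(1)}$ rounded amplitudes of a crystal of at most $K$ atoms, no algorithm finds phases of charge at most $(1+K^{-c})\rho_{opt}$ in time $2^{K/(\log K)^c}$.*

*(iii) The discretized problem with $N$ reflections cannot be solved in time $2^{N/(\log N)^c}$, even in one dimension.*

Exhaustive search solves the discretized problem in $2^N$ trials. Orthogonality thus saves at most a power of $\log N$ in the exponent.

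# 4. Examples of hard structures

We start from a system of equations

$$s_i+s_j+s_k+s_l=0\tag{6}$$

in unknown signs, where indices may repeat. Solvability is NP-complete. Indeed, an instance of one-in-three satisfiability without negations (Schaefer, 1978) becomes such a system when one extra sign is added to every clause. That sign may be taken to be $+1$, since all signs can be reversed. The standard reduction from 3-SAT has linear size, so under ETH a system of $m$ equations needs time $2^{\Omega(m)}$.

Our crystals have amplitudes that can be computed from the system without knowing a solution. A solution supplies phases that make the density nonnegative.

**Layered crystals.** Let $L\ge4$ be even, and let $\Omega$ be a set of odd residues mod $L$ that is disjoint from $-\Omega$. Given signs $s_k$ for $k\in\Omega$, define $M$ *layers*

$$g_a(b)=w_a(b)+\sum_{k\in\Omega}c_{ak}s_k\cos(2\pi kb/L),\qquad b\in\mathbb Z_L,\quad 0\le a<M,\tag{7}$$

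with real coefficients $c_{ak}$. We require the following.

- The backgrounds satisfy $w_a(b)=w_a(-b)=w_a(b+L/2)\ge0$.
- For every choice of signs, $|g_a|\le3$.
- The reference layer is $g_0=w_0=2R$, where $R$ is the indicator of $\{0,L/2\}$.
- Each $k\in\Omega$ has $|c_{ak}|\ge1/L$ for some $a$.

The transform $\hat g_a(k)=\sum_bg_a(b)e(-kb/L)$ is real. It equals $\hat w_a(k)$ at even $k$, equals $\frac L2c_{ak}s_k$ at $\pm k$ for $k\in\Omega$, and vanishes elsewhere.

Next choose positive integers $\sigma_a$ with no relation

$$\sum_an_a\sigma_a=0,\qquad 0<\sum_a|n_a|\le6.\tag{8}$$

Each new $\sigma_a$ must avoid at most $6(2M+1)^5$ values, so a greedy choice gives $\sigma_a=O(M^5)$. Let $Q$ be the least prime that exceeds $6\max\sigma_a$ and does not divide $L$. Then $Q\le(M\log L)^{O(1)}$, and there is no relation (8) mod $Q$ either. The group $H=\mathbb Z_Q\times\mathbb Z_L$ is cyclic, of order $J=QL$. Define a function on $H$ by

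$$X_s(\pm\sigma_a,b)=g_a(b),$$

with $X_s=0$ elsewhere. Its transform at $(\alpha,k)$ is $\sum_a2\cos(2\pi\alpha\sigma_a/Q)\,\hat g_a(k)$, which depends on the signs at most through an overall factor $\pm1$. Write $(y\star y)(h)=\sum_{h'}y(h'+h)y(h')$. The autocorrelation $\Gamma=X_s\star X_s$ and the total charge $\rho_T=\sum_hX_s(h)\in(0,3J]$ are then independent of $s$.

Finally, embed $H$ in the unit cell by $\mathbf z(t,b)=(t/Q+b/L,0,\dots,0)$. For $V>J$, take as data

$$A_{\mathbf q}=f(\mathbf q)\Big|\sum_hX_s(h)\,e(-\mathbf q\cdot\mathbf z(h))\Big|.\tag{9}$$

These too are independent of $s$. If some $X_s$ is nonnegative, they are the amplitudes of the centrosymmetric crystal $\sum_hX_s(h)F(\mathbf x-\mathbf z(h))$. This crystal has at most $J$ atoms, and it shows that $\rho_{sym}\le\rho_T$.

To obtain a finite input, we round the amplitudes to positive rationals within $1/(2NV)$. This changes $\sqrt I$ and every $\rho_0(\phi)$ by at most $1/V$. We take $V$ large enough below that this is harmless, and argue with the exact amplitudes.

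Two lemmas, proved in the appendix, control all competing densities. Angle brackets denote expectation, and $O^*(Y)$ denotes a quantity bounded in modulus by $J^cY$ for an absolute constant $c$. Put $G_0=\sum_{\mathbf q\in\mathbb Z^D}f(\mathbf q)^2=((2V^2+1)/3V)^D$, which is of order $N$.

**Lemma 1.** *Let $\rho\ge0$ have amplitudes (9) and mean $\rho_0$.*

*(a) There is a random function $y\ge0$ on $H$ with $\max|\langle y\star y\rangle-\Gamma|\le\rho_0^2/G_0+O^*(1/V)$.*

*(b) If $\rho_0\le\rho_T+\kappa$ with $0\le\kappa\le1$, there is a nonrandom $y\ge0$ with $\max|y\star y-\Gamma|=O^*((\kappa+1/V)^{1/2})$.*

**Lemma 2.** *Let $y\ge0$ be a random function on $H$ with $\max|\langle y\star y\rangle-\Gamma|\le\delta\le1$. Then there are random numbers $\lambda,\zeta\ge0$ and $u_k\in\mathbb C$, for $k\in\Omega$, such that $\langle\lambda^2\rangle-1$, $\langle|u_k|^2\rangle-1$ and $\langle\zeta^2\rangle$ are all $O^*(\delta^{1/4})$, and*

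$$\lambda w_a(b)+\sum_{k\in\Omega}c_{ak}\,\mathrm{Re}\big(u_ke(kb/L)\big)\ge-\zeta\qquad\text{for all }a,b.\tag{10}$$

*If $y$ is nonrandom, so are these numbers.*

The large gap in Theorem 2 comes from allowing $y$ to be random. A density with much more charge than the crystal need not be concentrated near any grid. Its samples on a randomly translated grid still have almost the right mean autocorrelation, provided only that $\rho_0$ is well below $\sqrt N$.

**First example: proof of Theorem 2 and Theorem 3(i).** For a system (6) with $n$ unknowns, take $L=4n$ and index the unknowns by $\Omega=\{1,3,\dots,2n-1\}$. Let $R'$ be the indicator of $\{L/4,3L/4\}$. Besides $g_0$, use one layer for each unknown $k$ and one for each equation $C$:

$$g_k=2-R-2R'+s_k\cos(2\pi kb/L),\qquad g_C=2-2R+\tfrac14\sum_{k\in C}s_k\cos(2\pi kb/L).$$

The order $J$ is polynomial in the size of the system.

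Suppose $s$ is a solution. Then $g_k$ equals $1\pm s_k$ at $b=0,L/2$ and vanishes at $b=L/4,3L/4$. The layer $g_C$ vanishes at $b=0,L/2$. All their other values lie in $[1,3]$. So $X_s$ is a crystal with charges between 1 and 3.

Suppose instead that there is no solution, and let $y$ and $\delta$ be as in Lemma 2. Evaluating (10) at the same special points gives

$$|\mathrm{Re}\,u_k|\le\lambda+\zeta,\qquad|\mathrm{Im}\,u_k|\le\zeta,\qquad\Big|\sum_{k\in C}\mathrm{Re}\,u_k\Big|\le4\zeta.\tag{11}$$

In every realization, the signs of the numbers $\mathrm{Re}\,u_k$ violate some equation $C$ (give zero either sign). At least three of its four terms then have the same sign, so

$$3\min_k|\mathrm{Re}\,u_k|-(\lambda+\zeta)\le4\zeta.$$

Thus some $|\mathrm{Re}\,u_k|$ is at most $\lambda/3+2\zeta$, and

$$\sum_k|u_k|^2\le(n-1)(\lambda+\zeta)^2+(\lambda/3+2\zeta)^2+n\zeta^2\le(n-\tfrac89)\lambda^2+5n(\lambda\zeta+\zeta^2).$$

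Taking expectations gives $n\le n-\frac89+O^*(\delta^{1/8})$. Hence $\delta\ge J^{-c_1}$ for an absolute constant $c_1$.

Let $V$ be at least a sufficiently large fixed power of $J$. For an unsolvable system, Lemma 1(a) now gives $\rho_{opt}^2\ge G_0J^{-c_1}/2$, while (9) gives $I\le9J^2G_0$. For a solvable system $\rho_{sym}\le3J$. In that case $\Gamma\ge0$ and $\Gamma(0)\ge16$, so equation (14) of the appendix at $\mathbf t=0$ gives $I\ge16G_0-9J^2\ge G_0$. For some constant $c_2$ we therefore have

$$\text{solvable: }\ \frac{\rho_{sym}}{\sqrt I}\le\frac{J^{c_2}}{\sqrt N},\qquad\qquad\text{unsolvable: }\ \frac{\rho_{opt}}{\sqrt I}\ge J^{-c_2}.\tag{12}$$

Taking $V$ to be a large enough power of $J$, depending on $\varepsilon$, proves Theorem 2.

For Theorem 3(i), begin with a 3-SAT formula on $n_0$ variables and take $V=2^{\lceil\sqrt{n_0}\rceil}$. Then $J\le(\log N)^{O(1)}$, so the gap in (12) is at least $\sqrt N/(\log N)^{O(1)}$. Time polynomial in $N$ is $2^{O(\sqrt{n_0})}$, which ETH excludes. ∎

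**Second example: proof of Theorem 3(ii) and (iii).** The first example spends a layer on each equation. We now make each layer test many equations at once, so that $J$ is nearly linear in the number $m$ of equations. The routing device is familiar from short probabilistically checkable proofs (Polishchuk and Spielman, 1994).

Let $p_1=5<p_2<\cdots$ be the primes from 5 onward, and let $\ell\ge2$ be least with $p_2\cdots p_\ell\ge m$. Put $p=p_{\ell+1}$, so that $2\ell<p=O(\log m)$. In $Y=\mathbb Z_{p_1}\times\cdots\times\mathbb Z_{p_\ell}$, give each equation its own line in the first coordinate direction. Place its four terms at four points of that line. Let $\pi$ permute cyclically the points that carry the same unknown, and fix the unused points. The system is equivalent to the four-term equations on these lines together with $s(v)=s(\pi v)$.

Any permutation of a product of two finite sets is a composition of three, which change only the first, the second and the first coordinate respectively. The factors can be found in polynomial time by edge coloring (Beneš, 1965). By induction $\pi=\pi_{2\ell-1}\circ\cdots\circ\pi_1$, where each $\pi_t$ changes just one coordinate. Introduce signs $s(t,v)$ for $(t,v)\in\mathbb Z_p\times Y$. Impose the four-term equations at $t=1$, and the *ties*

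$$s(t,v)-s(t+1,\pi_tv)=0\quad(1\le t<2\ell),\qquad s(2\ell,v)-s(1,v)=0.\tag{13}$$

The new system is solvable exactly when the old one is.

Take $L=6p\,p_1\cdots p_\ell$ and $\Omega=\{k\equiv1\bmod6\}$. The Chinese remainder theorem identifies $\Omega$ with $\mathbb Z_p\times Y$. Let $U_i\subset\mathbb Z_L$ be the subgroup of order $pp_i$. Each equation involves frequencies from a single coset of some $U_i$, and we assign it to one such $i$. Each frequency is the first term of at most two equations. The equations assigned to $i$ can therefore be split into $2pp_i$ classes, each with at most one equation per coset.

Let $U_i^\perp$ be the set of multiples of $pp_i$ in $\mathbb Z_L$. It contains $L/2$. Give each class a layer whose background is 0 on $U_i^\perp$ and 2 elsewhere. In this layer, $c_{ak}$ is $1/L$ times the coefficient ($0$ or $\pm1$) of $s_k$ in the equations of the class. Add the layer $g_0$, and one layer with $w_a=2$ and every $c_{ak}=1/L$. The sums in (7) are at most $1/6$ in modulus. Moreover

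$$M=O(\log^3m),\qquad L=O(m\log^2m),\qquad J\le m(\log m)^{O(1)}.$$

For $b\in U_i^\perp$, the factor $e(kb/L)$ is constant as $k$ runs over a coset of $U_i$. A solution therefore makes each class layer vanish on its set $U_i^\perp$, and $X_s\ge0$.

Conversely, apply Lemma 2 to a nonrandom $y$. On $U_i^\perp$, the sum in (10) for a class layer is at least $-\zeta$. It changes sign under $b\to b+L/2$, so its modulus is at most $\zeta$. The cosets in the class and their negatives define distinct characters of $U_i^\perp$, since they are respectively 1 and 5 mod 6. By orthogonality, the $u_k$ satisfy every equation with error at most $2L\zeta$. For small $\delta$ we may normalize them to modulus one, and the errors are then $O^*(\delta^{1/8})$.

Four numbers of modulus one, with sum $\Sigma$, satisfy

$$(u_1+u_2)(u_1+u_3)(u_1+u_4)=u_1^2\Sigma+u_1u_2u_3u_4\overline\Sigma.$$

So each four-term equation splits into two pairs, each with sum $O^*(\delta^{1/24})$. There are only $L/6$ points $u_k$, so some line through the origin stays at distance at least $1/L$ from all of them. Let $s_k$ record the side of this line on which $u_k$ lies. If $\delta\le J^{-c_3}$, for a suitable constant $c_3$, all the errors are below $1/L$. Tied points then lie on the same side and paired points on opposite sides, so $s$ is a solution.

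Now take $\kappa$ and $1/V$ to be small inverse powers of $J$, with $1/V\le\kappa/10$. By Lemma 1(b), an unsolvable system has $\rho_{opt}>\rho_T+\kappa$. A solvable one has $\rho_{opt}\le\rho_T\le3J$. With $K=J$ and $c$ large, an algorithm as in (ii), cut off at its time bound, would decide solvability in time $2^{o(m)}$. This proves (ii).

For (iii), use $H$ itself as the grid. Take the $N=J/2$ reflections $q=1,\dots,J/2$, with amplitudes as in (9) but without the taper, and halve the last because it is its own negative. A solution gives $\tilde\rho=JX_s-\rho_T\ge-\rho_T$. Conversely, if some signs give $\tilde\rho\ge-\rho_T-\kappa$ on the grid, then $y=(\rho_T+\kappa+\tilde\rho)/J$ is nonnegative and has $y\star y-\Gamma=O^*(\kappa)$. The system is then solvable. Rounding the amplitudes to within $\kappa/10J$ preserves this gap. ∎

# 5. Conclusions

For any material with separated atoms, minimizing charge recovers the true total charge and produces an atomic density. Theorem 1 does not assert that this density is the true one, and homometric structures (Patterson, 1944) show that it need not be.

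The minimization, however, is essentially as hard to approximate as it could be. Polynomial time achieves a ratio of order $\sqrt N$, and unless P = NP it achieves no smaller power of $N$. This remains so when the number of reflections is an arbitrarily high power of the number of atoms. Under ETH, the exponential cost that Elser anticipated is real, up to logarithms in the exponent.

These are worst-case statements. Our crystals have unequal atoms and many coincident interatomic vectors, and their amplitudes are specified to inverse polynomial precision. We make no claim about the cost for randomly placed atoms at fixed resolution.

# 6. Appendix: Rigidity of layered crystals

**Proof of Lemma 1(a).** Let $G=F*F\ge0$, so that $G(0)=G_0$. By (2) and (9),

$$P(\mathbf t)=\rho_0^2-\rho_T^2+\sum_h\Gamma(h)\,G(\mathbf t-\mathbf z(h)).\tag{14}$$

The one-dimensional Fejér kernel has integral one and is at most $1/(4Vx^2)$ for $|x|\le1/2$. Its self-convolution is therefore at most $2/(Vx^2)$, compared with at least $2V/3$ at the origin. For $h\ne0$ the first coordinate of $\mathbf z(h)$ is at least $1/J$ from an integer, so $G(\mathbf z(h))\le3J^2G_0/V^2$.

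Choose $\boldsymbol\theta$ uniformly in the cell and put $y(h)=\rho(\boldsymbol\theta+\mathbf z(h))/\sqrt{JG_0}$. Then $\langle y\star y\rangle(h)=P(\mathbf z(h))/G_0$. Since $\sum|\Gamma|\le9J^2$, this differs from $\Gamma(h)$ by at most

$$(\rho_0^2+9J^2)/G_0+27J^4/V^2=\rho_0^2/G_0+O^*(1/V).$$

**Proof of Lemma 1(b).** Integrate out all coordinates but the first. The amplitude at frequency $J$ is $(1-J/V)\rho_T$, so after a translation

$$\int\rho(x)(1-\cos2\pi Jx)\,dx\le\kappa+3J^2/V.$$

If $\xi(x)$ is the distance to the nearest multiple of $1/J$, then $1-\cos2\pi Jx\ge8J^2\xi^2$. The Cauchy–Schwarz inequality gives $\int\rho\,\xi=O^*((\kappa+1/V)^{1/2})$.

Form $y$ by moving all charge to the nearest multiple of $1/J$. The Fourier coefficients at frequencies $1,\dots,J$ change by at most $2\pi J\int\rho\,\xi$, and the taper contributes a further $O^*(1/V)$ to their moduli. These frequencies exhaust the characters of $H$. Squaring the moduli and transforming back proves the claim. ∎

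**Proof of Lemma 2.** We simplify $y$ in each realization. Translations do not affect $y\star y$. Also $\langle\|y\|^2\rangle\le\Gamma(0)+1=O^*(1)$. By Cauchy–Schwarz, a change in $y$ of mean squared norm $O^*(\theta)$, with $\theta\le1$, therefore changes $\langle y\star y\rangle$ by $O^*(\theta^{1/2})$.

*Step 1: remove forbidden vectors.* Let $\Delta$ be the set of residues $\pm\sigma_a\pm\sigma_{a'}$ mod $Q$, with $a=a'$ allowed. The function $\Gamma$ vanishes outside $\Delta\times\mathbb Z_L$. Let $\Pi$ be the sum of $y\star y$ outside that set, so $\langle\Pi\rangle\le J\delta$.

Replace by zero every value $y(h)\le\sqrt\Pi$. Two surviving values have product greater than $\Pi$. As $y\ge0$, their positions must differ by an element of $\Delta\times\mathbb Z_L$. The part removed has squared norm at most $J\Pi$, so the error in $\langle y\star y\rangle$ is now $O^*(\delta^{1/2})$.

*Step 2: locate the layers.* Call $t\in\mathbb Z_Q$ occupied if $y(t,\cdot)\ne0$. Call $y$ *paired* if two occupied positions differ by some $2\sigma_a$. In that case translate them to $\pm\sigma_a$.

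Any occupied $t$ then has $t-\sigma_a=\alpha\cdot\sigma$ and $t+\sigma_a=\beta\cdot\sigma$, for integer vectors $\alpha,\beta$ of $\ell^1$ norm 0 or 2. The absence of relations (8) forces $\beta=\alpha+2\mathbf e_a$, where $\mathbf e_a$ is a coordinate vector. Put $\tau=\alpha+\mathbf e_a$. Both $\tau\pm\mathbf e_a$ have norm at most 2, so $\tau$ has norm at most 1. Its norm is odd, hence $t=\tau\cdot\sigma=\pm\sigma_{a'}$ for some $a'$. A paired $y$ thus occupies only the positions of the true layers.

Consider

$$\Phi(y)=(y\star y)(0,0)-2\sum_a(y\star y)(2\sigma_a,0).$$

For unpaired $y$ this is $\|y\|^2$. For paired $y$ it is $\sum_a\|y(\sigma_a,\cdot)-y(-\sigma_a,\cdot)\|^2$, because $2\sigma_a$ is a difference of layer positions in only one way. Since $\Phi$ is linear in the autocorrelation and $\Phi(X_s)=0$, we have $\langle\Phi\rangle=O^*(\delta^{1/2})$.

Replace an unpaired $y$ by zero. In a paired $y$, replace both $y(\pm\sigma_a,\cdot)$ by their average $y_a\ge0$. The change has squared norm at most $\Phi$, so the error in $\langle y\star y\rangle$ is now $O^*(\delta^{1/4})$. Lastly, translate in $b$ so that $y_0$ is largest at $b=0$.

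*Step 3: find a common multiplier.* By (8), the section of $y\star y$ at $t=\sigma_a+\sigma_{a'}$ involves only $y_a$ and $y_{a'}$. Its transform in $b$ is $2\,\mathrm{Re}\,\hat y_a\overline{\hat y_{a'}}$ if $a\ne a'$, and $|\hat y_a|^2$ if $a=a'$. Taking all $s_k=1$ in (7), we conclude that

$$\big\langle\mathrm{Re}\,\hat y_a(k)\overline{\hat y_{a'}(k)}\big\rangle=\hat g_a(k)\hat g_{a'}(k)+O^*(\delta^{1/4})\qquad\text{for all }a,a',k.\tag{15}$$

For even $k$ put $a(k)=0$, so that $\hat g_{a(k)}(k)=4$. For $k\in\Omega$ choose $a(k)=a(-k)$ with $|\hat g_{a(k)}(k)|\ge1/2$. At these frequencies define $u_k=\hat y_{a(k)}(k)/\hat g_{a(k)}(k)$. Then (15) gives $\langle|u_k|^2\rangle=1+O^*(\delta^{1/4})$. Set $u_k=0$ at the remaining frequencies, where every $\hat g_a$ vanishes. Expanding the square and using (15), we find that the main terms cancel:

$$\big\langle|\hat y_a(k)-u_k\hat g_a(k)|^2\big\rangle=O^*(\delta^{1/4})\qquad\text{for all }a,k.\tag{16}$$

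*Step 4: fix the even frequencies.* For $b\notin\{0,L/2\}$ we have $\Gamma(2\sigma_0,b)=0$, while

$$y_0(b)^2\le y_0(b)y_0(0)\le(y\star y)(2\sigma_0,b).$$

Hence $\langle y_0(b)^2\rangle=O^*(\delta^{1/4})$ at those points. The points $0$ and $L/2$ contribute equally to all even frequencies. With $\lambda=u_0\ge0$, it follows that $\langle|u_k-\lambda|^2\rangle=O^*(\delta^{1/4})$ for even $k$.

Inverting the transform in (16), and using $u_{-k}=\overline{u_k}$, we see that $y_a(b)$ equals the left side of (10) plus an error of mean square $O^*(\delta^{1/4})$. Let $\zeta$ be the largest modulus of these errors, of which there are at most $J$. Since $y_a\ge0$, inequality (10) follows. No step introduced new randomness. ∎
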